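\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\n}{n}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\FlagArea}{FlagArea}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bp}{\mathbf{p}}

\title{Continuous flag area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

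\begin{document}

\begin{abstract}
A flag area measure is a translation-invariant valuation on convex bodies whose values are signed measures on a flag manifold. The $\mathrm{SO}(n)$-covariant ones have been classified under the assumption that they are smooth, that is, given by differential forms.

We remove this assumption. A continuous, translation-invariant, covariant and locally determined map with values in the measures on a flag manifold over the unit sphere is automatically a smooth valuation. For valuations, it suffices to test locality at the vertices of simplices.

We then drop locality as well, and show that all continuous covariant flag area measures of a given degree $k<n$ arise from a single smooth one by convolution with distributions. These distributions can always be replaced by measures if and only if $k=0$ or $k=n-1$.
\end{abstract}

\maketitle

\section{Introduction}

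\subsection{General background}

Let $V$ be an oriented euclidean vector space of dimension $n\geq 2$, with unit ball $B$ and unit sphere $S$, and put $d:=n-1$. We write $\K(V)$ for the space of non-empty compact convex sets with the Hausdorff metric, and $h_K$ for the support function of $K$. For a compact metric space $X$, the space $\M(X)$ of signed Borel measures carries the weak$^*$ topology, and $\|\cdot\|$ denotes the total variation. A map $\Phi$ on $\K(V)$ is a \emph{valuation} if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)$ whenever $K\cup L$ is convex.

Hadwiger's characterization of the intrinsic volumes has a local counterpart, due to Schneider \cite{schneider75}. The area measures $S_0,\ldots,S_d$ span the space of valuations $\K(V)\to\M(S)$ which are continuous, translation-invariant, rotation covariant and locally defined. Like Hadwiger's theorem, this result assumes no differentiability.

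Flag area measures refine the $S_k$. For $p+q=d$, let $F(n,p+1)$ be the manifold of pairs $(v,E)$ with $E\in\Gr_{p+1}(V)$ and $v\in E\cap S$. Hinderer obtained measures $S_k^{(p)}$, $k\leq q$, on this manifold from a local Steiner formula, see \cite{hhw}. Abardia-Ev\'equoz, Bernig and Dann \cite{abd} found a larger family. With $m:=\min\{k,d-k,p,q\}$ and $0\leq i\leq m$, it is given on polytopes by
\begin{equation}\label{eq_abd}
S_k^{(p),i}(P,\beta)=c\sum_{F\in\mathcal F_k(P)}\vol_k(F)\int_{\n(P,F)}\int_{\Gr_{p+1}(v)}\mathbf 1_\beta(v,E)\,\sigma_i(E^\perp,F)\,dE\,dv .
\end{equation}
Here $c=c_{n,k,p,i}>0$, $\mathcal F_k(P)$ is the set of $k$-faces, and $\n(P,F)$ is the set of unit normals at $F$. The weight $\sigma_i$ is the $i$-th elementary symmetric function of the squared cosines of the $m$ Jordan angles in $v^\perp$. For $k\leq q$, Hinderer's measure is a multiple of $S_k^{(p),m}$.

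A flag area measure is called \emph{smooth} if it is obtained by integrating a translation-invariant differential form along the fibers of the flag manifold and then over the normal cycle. By \cite[Theorem 4]{abd}, the $S_k^{(p),i}$, together with one further element $\tilde S_k^{(k)}$ if $k=p=q$, form a basis of the smooth $\SO(n)$-covariant flag area measures of degree $k$. The continuous case is not treated there, and local definedness is mentioned as a possible additional assumption. Abardia-Ev\'equoz and Bernig \cite{ab} extended the smooth theory to arbitrary homogeneous spaces over the sphere.

Two results go beyond smoothness when the flag manifold is the sphere itself. Knoerr \cite{knoerr_area} proved that continuous, translation-invariant, locally determined maps $\K(V)\to\M(S)$ are valuations, and that they are smooth if they are covariant under a compact group acting transitively on $S$. He derives this from his work on local functionals on convex functions \cite{knoerr_local,knoerr_integral}. Without any locality, Schuster and Wannerer \cite{sw} represented continuous, translation-invariant and $\SO(n)$-equivariant Minkowski valuations as convolutions of the $S_k$ with measures.

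\subsection{Results of the present paper}

We treat all flag manifolds over $S$ at once. Given positive integers $\bp=(p_1,\ldots,p_r)$ with sum $d$, let $\Fl=\Fl_\bp$ be the manifold of tuples $x=(v,E_1,\ldots,E_r)$ such that $v\in S$, $\dim E_j=p_j$, and $v^\perp$ is the orthogonal sum of the $E_j$. Then $\Fl=\SO(n)/H$ with $H=S(\O(p_1)\times\cdots\times\O(p_r))$, and we set $\pi(x):=v$. The map $(v,E)\mapsto(v,E\cap v^\perp,E^\perp)$ identifies $F(n,p+1)$ with $\Fl_{(p,q)}$, a zero entry being omitted. Let $d_vx$ be the invariant probability measure on $\pi^{-1}(v)$, and $dx:=d_vx\,dv$.

\begin{definition}
Let $X$ be a compact metric space and $\pi:X\to S$ continuous. A measure on $X$ \emph{vanishes over} $U\subset S$ if its restriction to $\pi^{-1}(U)$ is zero. A map $\Phi:\K(V)\to\M(X)$ is \emph{locally determined} if $\Phi(K)-\Phi(L)$ vanishes over every open set on which $h_K=h_L$.
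\end{definition}

For $X=S$ this is the condition of \cite{knoerr_area}. It is implied by Schneider's local definedness.

Let $a=(a_1,\ldots,a_r)$ be a multi-index with $0\leq a_j\leq p_j$ and $|a|=k$, and let $N_k$ be the number of such multi-indices. We denote by $\Pi_a(x)$ the orthogonal projection of $\wedge^kv^\perp$ onto $\wedge^{a_1}E_1\otimes\cdots\otimes\wedge^{a_r}E_r$, and by $\zeta_F$ a unit $k$-vector parallel to $F$. There is a smooth flag area measure $\Psi_a$ with
\begin{equation}\label{eq_psi_a}
\Psi_a(P,\beta)=\sum_{F\in\mathcal F_k(P)}\vol_k(F)\int_{\n(P,F)}\int_{\pi^{-1}(v)}\mathbf 1_\beta(x)\,\langle\Pi_a(x)\zeta_F,\zeta_F\rangle\,d_vx\,dv
\end{equation}
on polytopes, see Section \ref{sec_weights}. If $2k=d$, we define $\tilde\Psi_a$ in the same way with $*\Pi_a$ in place of $\Pi_a$, where $*$ is the Hodge star of $v^\perp$.

Our first theorem is the analogue of Schneider's.

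\begin{maintheorem}[Locally determined flag area measures]\label{thm_local}
Let $\Phi:\K(V)\to\M(\Fl)$ be continuous, translation-invariant and $\SO(n)$-covariant. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is locally determined.
\item[(ii)] $\Phi$ is a valuation, and for every simplex $\Delta$, of any dimension, and every vertex $z$ of $\Delta$, the measure $\Phi(\Delta)-\Phi(\{0\})$ vanishes over the interior of $\n(\Delta,z)$.
\item[(iii)] $\Phi$ is a smooth flag area measure.
\item[(iv)] $\Phi$ is a linear combination of the $\Psi_a$ and, for odd $n$, the $\tilde\Psi_a$.
\end{enumerate}
The maps of this kind which are homogeneous of degree $k$ form a space of dimension $N_k$ if $2k\neq d$, and $2N_k-N_{k-1}$ if $2k=d$. On $F(n,p+1)$, a basis is given by the $S_k^{(p),i}$, $0\leq i\leq m$, together with $\tilde S_k^{(k)}$ if $k=p=q$.
\end{maintheorem}

The main step needs no symmetry. For $\psi\in C^2(S)$ put $D^2\psi:=\nabla^2\psi+\psi\,\Id$, and call $K$ \emph{regular} if $h_K$ is smooth and $D^2h_K>0$. Regular bodies are dense in $\K(V)$. For a euclidean space $W$, let $C_k(W)\subset\End(\wedge^kW)$ be the span of the maps $\wedge^kA$ with $A$ self-adjoint, and let $\langle\cdot,\cdot\rangle$ be the Hilbert--Schmidt product.

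\begin{maintheorem}[Representation without symmetry]\label{thm_rep}
Let $X$ be a compact metric space, $\pi:X\to S$ continuous, and let $\Phi:\K(V)\to\M(X)$ be continuous, translation-invariant and locally determined. Then $\Phi$ is a valuation. There are unique finite measures $\mu_0,\ldots,\mu_d$ on $X$, with $\mu_k$ taking values in the bundle with fibers $C_k(\pi(x)^\perp)$, such that for regular $K$
\begin{equation}\label{eq_rep}
\Phi(K)=\sum_{k=0}^d\big\langle\mu_k,(\wedge^kD^2h_K)\circ\pi\big\rangle .
\end{equation}
Suppose that $X=G/H$ and $\pi(gH)=ge$, where $G\subset\O(n)$ is closed and transitive on $S$, and $H$ is a closed subgroup fixing $e\in S$. Then the $G$-covariant maps of this kind are smooth, and those of degree $k$ form a space isomorphic to $C_k(e^\perp)^H$.
\end{maintheorem}

For $X=S$, the valuation property and the smoothness of covariant maps are Knoerr's results, and \eqref{eq_rep} is close in spirit to \cite{knoerr_integral}. Our proof is elementary and does not use his regularity theorem. For \emph{smooth} flag area measures, a description by $H$-invariants is in \cite{ab}.

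We next impose no additional hypothesis at all. Let $\FlagArea_k^{\SO(n)}(\Fl)$ be the space of continuous, translation-invariant, $\SO(n)$-covariant valuations $\K(V)\to\M(\Fl)$ of degree $k$. By McMullen's decomposition \cite{mcmullen77}, only the degrees $0,\ldots,n$ occur. By Hadwiger's characterization of the volume, degree $n$ consists of the multiples of $\vol(K)\,dx$.

A \emph{convolution operator} is the transpose $T$, acting on distributions, of a continuous $\SO(n)$-equivariant linear map $T^*:C^\infty(\Fl)\to C^\infty(\Fl)$. It is the convolution with the $H$-invariant distribution $T\delta_{x_0}$, where $x_0$ is the base point of $\Fl$.

\begin{maintheorem}[Classification without locality]\label{thm_general}
For each $0\leq k\leq d$ there is a smooth, positive, covariant flag area measure $\Psi_k$ of degree $k$ on $\Fl$ with the following property. The elements of $\FlagArea_k^{\SO(n)}(\Fl)$ are exactly the maps
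\[
K\mapsto T\Psi_k(K),
\]
where $T$ is a convolution operator such that $T\Psi_k(K)$ is a measure for every $K$. On $F(n,p+1)$ with $p\leq q$, one may take $\Psi_k=S_k^{(p),m}$.
\end{maintheorem}

Since $F(n,p+1)\cong F(n,q+1)$, the condition $p\leq q$ is no restriction. For $k\leq q$, Hinderer's measure alone thus generates all continuous covariant flag area measures of degree $k$. For $\Fl=S$, the existence of $T$ follows from \cite[Theorem 3(a)]{sw}.

The case of Minkowski valuations suggests that $T$ should be the convolution with a measure. This is false in every intermediate degree, even if several generators are allowed.

\begin{maintheorem}[Measures do not suffice]\label{thm_sharp}
The space $\FlagArea_k^{\SO(n)}(\Fl)$ is infinite-dimensional for $1\leq k\leq d$. If $k=0$ or $k=d$, then the operator $T$ in Theorem \ref{thm_general} can be chosen to be the convolution with a measure. If $1\leq k\leq d-1$, then some element of $\FlagArea_k^{\SO(n)}(\Fl)$ is not a finite sum $\sum_iT_i\Phi_i$ with $\Phi_i$ smooth and covariant and $T_i$ convolutions with measures.
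\end{maintheorem}

A similar phenomenon is known for multipliers of Sobolev spaces \cite{poornima}. We do not obtain an explicit description of the admissible operators $T$ in the intermediate degrees, nor of the measures $\mu_k$ which occur in \eqref{eq_rep} without symmetry.

\subsection*{Plan of the paper}

In Section \ref{sec_weights} we attach smooth flag area measures to sections of $C_k$ and recall the polarization of valuations.

In Section \ref{sec_invariants} we count the $H$-invariant elements of $C_k$ and choose the generator $\Psi_k$.

Theorems \ref{thm_local} and \ref{thm_rep} are proved in Section \ref{sec_local}, and Theorems \ref{thm_general} and \ref{thm_sharp} in Section \ref{sec_nonlocal}.

\section{Weights and smooth flag area measures}\label{sec_weights}

This section contains the linear algebra and the constructions used in the rest of the paper.

\subsection{The space of weights}

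Let $W$ be euclidean with orthonormal basis $e_1,\ldots,e_d$. We identify $\Sym^2W$ with the self-adjoint maps and write $\xi^2:=\xi\otimes\xi$. If $A=\sum_i\lambda_ie_i^2$, then $\wedge^kA=\sum_{|I|=k}\lambda_I\,e_I\otimes e_I$, where $\lambda_I=\prod_{i\in I}\lambda_i$. Hence $C_k(W)$ is the span of the tensors $\zeta\otimes\zeta$ with $\zeta\in\wedge^kW$ decomposable. This is the Schur module with two columns of length $k$, so that Pieri's formula \cite{fulton} gives an isomorphism of $\O(W)$-modules
\begin{equation}\label{eq_pieri}
\wedge^kW\otimes\wedge^kW\cong C_k(W)\oplus\big(\wedge^{k+1}W\otimes\wedge^{k-1}W\big).
\end{equation}

The next lemma is a form of the description of null Lagrangians by Ball, Currie and Olver \cite{bco}.

\begin{lemma}\label{lem_algebra}
Let $b$ be a symmetric $k$-linear form on $\Sym^2W$. If $k\geq2$, assume that $b(\xi^2,\xi^2,\cdot,\ldots,\cdot)=0$ for all $\xi\in W$. Then there is a unique $M\in C_k(W)$ with $b(A,\ldots,A)=\langle M,\wedge^kA\rangle$ for all $A\in\Sym^2W$.
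\end{lemma}

\proof
Differentiating the hypothesis gives $b(\xi^2,\xi\otimes\eta+\eta\otimes\xi,\cdot,\ldots,\cdot)=0$. Therefore the polynomial $u(\xi_1,\ldots,\xi_k):=k!\,b(\xi_1^2,\ldots,\xi_k^2)$ is unchanged by the substitutions $\xi_i\mapsto\xi_i+t\xi_j$, $i\neq j$. These generate $\mathrm{SL}(k,\R)$. By the first fundamental theorem for this group \cite[Section 9.2]{fulton}, $u$ is a quadratic form in $\zeta=\xi_1\wedge\cdots\wedge\xi_k$, say $u=\langle M,\zeta\otimes\zeta\rangle$. After an orthogonal projection we may assume $M\in C_k(W)$. For $A=\sum_i\lambda_ie_i^2$, the terms with a repeated index vanish, and
\[
b(A,\ldots,A)=\sum_{|I|=k}\lambda_I\langle M,e_I\otimes e_I\rangle=\langle M,\wedge^kA\rangle .
\]
Uniqueness holds because the $\wedge^kA$ span $C_k(W)$.
\endproof

\subsection{Construction of flag area measures}

Let $M$ be a smooth section of the bundle over $S$ with fibers $\End(\wedge^kv^\perp)$. At $(z,v)\in V\times S$, take a positive orthonormal basis $(e_j)$ of $v^\perp$ and put $\theta_j:=\langle e_j,dz\rangle$, $\omega_j:=\langle e_j,dv\rangle$. Define the sign $\epsilon_I$ by $e_I\wedge e_{I^c}=\epsilon_I\,e_1\wedge\cdots\wedge e_d$. The form
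\[
\omega_M:=\sum_{|I|=|J|=k}\epsilon_I\,M_{IJ}\;\theta_J\wedge\omega_{I^c}
\]
does not depend on the basis. Every translation-invariant form of bidegree $(k,d-k)$ is of this type, modulo the contact form.

Integration over the normal cycle \cite{zaehle} gives a continuous translation-invariant valuation $\varphi_M(K):=\int_{\nc(K)}\omega_M$. For regular $K$, the normal cycle is a graph over $S$ on which $dz=D^2h_K\,dv$. For a polytope $P$ it is the union of the sets $F\times\n(P,F)$, and we may choose the basis adapted to $F$. This yields
\begin{align}
\varphi_M(K)&=\int_S\langle M,\wedge^kD^2h_K\rangle\,dv,\label{eq_regular}\\
\varphi_M(P)&=\sum_{F\in\mathcal F_k(P)}\vol_k(F)\int_{\n(P,F)}\langle M(v)\zeta_F,\zeta_F\rangle\,dv.\label{eq_polytope}
\end{align}
In particular, $\varphi_M$ depends only on the orthogonal projection of $M$ to $C_k$.

Now let $X=G/H$ be as in Theorem \ref{thm_rep}, with measures $d_vx$ and $dx$ defined as for $\Fl$. Let $M(x)\in\End(\wedge^k\pi(x)^\perp)$ depend smoothly on $x\in X$. We define $\Psi_M$ by
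\begin{equation}\label{eq_psi_M}
\int_Xf\,d\Psi_M(K):=\varphi_{M_f}(K),\qquad M_f(v):=\int_{\pi^{-1}(v)}f(x)M(x)\,d_vx .
\end{equation}
This is the smooth flag area measure associated with the product of $\omega_{M(x)}$ and the volume element of the fibers. (If the fibers are not orientable, the latter is read as a density.) For regular $K$ it equals $\langle M,\wedge^kD^2h_K\rangle\,dx$. We set $\Psi_a:=\Psi_{\Pi_a}$ and $\tilde\Psi_a:=\Psi_{*\Pi_a}$. Then \eqref{eq_psi_a} follows from \eqref{eq_polytope}.

Every smooth flag area measure is locally determined, because the part of $\nc(K)$ over an open set $U\subset S$ depends only on $h_K|_U$.

\subsection{Polarization}

Let $\Phi:\K(V)\to\M(X)$ be a continuous translation-invariant valuation. By \cite{mcmullen77}, we have $\Phi=\sum_{k=0}^n\Phi_k$, where $\Phi_k(K)=\Phi_k(K,\ldots,K)$ for a symmetric and Minkowski multilinear function of $k$ bodies. The value $\Phi_k(K_1,\ldots,K_k)$ is a fixed linear combination of values of $\Phi$ at Minkowski combinations of the $K_i$. It is therefore continuous, and it is locally determined in each argument if $\Phi$ is locally determined.

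The theorems of Blaschke and Banach--Steinhaus give $\sup_{K\subset B}\|\Phi(K)\|<\infty$. Moreover, $c+\psi$ is a support function as soon as $c\geq C\|\psi\|_{C^2}$. Following Goodey and Weil \cite{goodey_weil}, we extend $\Phi_k$ multilinearly to differences of support functions and obtain
\begin{equation}\label{eq_gw}
\|\Phi_k(\psi_1,\ldots,\psi_k)\|\leq C\prod_{i=1}^k\|\psi_i\|_{C^2}.
\end{equation}
The extension vanishes if one argument is a linear function. By a theorem of Alesker \cite[Proposition 3.3]{alesker00}, for smooth $\psi_i$ we also have
\begin{equation}\label{eq_diagonal}
\Phi_k(\psi_1,\ldots,\psi_k)=0\quad\text{if}\quad\bigcap_i\supp\psi_i=\emptyset .
\end{equation}

\section{Invariant weights}\label{sec_invariants}

In this section we fix the base point $x_0=(e,E_1,\ldots,E_r)$ of $\Fl$ and an orthonormal basis of $W:=e^\perp$ adapted to the $E_j$. We put $q:=\max_jp_j$, and write $\Pi_L$ for the orthogonal projection onto a subspace $L$.

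\begin{lemma}\label{lem_dimension}
If $2k\neq d$, the $\Pi_a$ with $|a|=k$ form a basis of $C_k(W)^H$. If $2k=d$, then $C_k(W)^H$ has dimension $2N_k-N_{k-1}$, and it is spanned by the $\Pi_a$ and the orthogonal projections of the $*\Pi_a$.
\end{lemma}

\proof
The group $H$ has index two in $\tilde H:=\prod_j\O(E_j)$. So the $H$-invariants split into the $\tilde H$-invariants and the part on which $\tilde H$ acts by $\det$. The $\tilde H$-modules $W_a:=\bigotimes_j\wedge^{a_j}E_j$ are absolutely irreducible and pairwise non-isomorphic. They satisfy $\wedge^kW=\bigoplus_{|a|=k}W_a$ and $W_a\otimes\det\cong W_{\bp-a}$.

By Schur's lemma, the $\Pi_a$ form a basis of $\End(\wedge^kW)^{\tilde H}$. They lie in $C_k(W)$, being sums of tensors $e_I\otimes e_I$. Again by Schur's lemma, the $\det$-part of $\wedge^kW\otimes\wedge^lW$ has dimension $N_l$ if $k+l=d$, and is zero otherwise. For $k=l=d/2$ it is spanned by the $*\Pi_a$. The claim now follows from \eqref{eq_pieri}.
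\endproof

\begin{lemma}\label{lem_generator}
For $0\leq k\leq d$ there is a combination $M_0=\sum_{|a|=k}c_a\Pi_a$, $c_a\geq0$, whose $\O(W)$-orbit spans a space $Z\subset C_k(W)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\max\{k,d-k\}\geq q$, then $Z=C_k(W)$.
\item[(b)] If $k\leq q$, then $\wedge^k\Pi_L\in Z$ for all $L\in\Gr_q(W)$.
\end{enumerate}
On $F(n,p+1)$ with $p\leq q$, the weight of $S_k^{(p),m}$ is such an $M_0$.
\end{lemma}

\proof
The span $D_k$ of the $e_I\otimes e_I$, $|I|=k$, is the permutation module of the symmetric group $\mathfrak S_d\subset\O(W)$ on $k$-sets. We use Young's rule \cite[Section 7.3]{fulton} twice. First, $D_k$ is the multiplicity-free sum of the irreducible modules of shape $(d-i,i)$, $0\leq i\leq\min\{k,d-k\}$. Second, such a module has a non-zero vector fixed by $\mathfrak S_{p_1}\times\cdots\times\mathfrak S_{p_r}$ if and only if $d-i\geq q$.

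The fixed vectors in $D_k$ are the combinations of the $\Pi_a$. For generic $c_a>0$, the vector $M_0$ has a non-zero component in each constituent with $i\leq d-q$, so $Z$ contains all these constituents. In case (a) they exhaust $D_k$. Hence $Z$ contains $e_I\otimes e_I$, whose orbit spans $C_k(W)$. In case (b) they contain the fixed vector $\wedge^k\Pi_{E_j}$, where $p_j=q$.

Now let $\bp=(p,q)$ with $p\leq q$. If $k\leq q$, then $\sigma_m(E_2,F)=\langle(\wedge^k\Pi_{E_2})\zeta_F,\zeta_F\rangle$. By \eqref{eq_abd}, the weight of $S_k^{(p),m}$ is thus a positive multiple of $\wedge^k\Pi_{E_2}$. This gives (b), and (a) for $k=q$. For $k\leq q\leq d-k$, the inclusion matrix of $k$-sets in $q$-sets has rank $\binom dk$ by \cite{gottlieb}. This means that the $\wedge^k\Pi_L$, with $L$ a coordinate subspace of dimension $q$, span $D_k$, and (a) follows.

If $k>q$, we use $\sigma_m(E_2,F)=\sigma_m(E_1,F^\perp\cap W)$. Conjugation by the Hodge star maps $C_k(W)$ onto $C_{d-k}(W)$, and turns the weight into a positive multiple of $\wedge^{d-k}\Pi_{E_1}$. Since $d-k\leq p\leq k$, the same rank argument gives (a).
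\endproof

We let $\Psi_k:=\sum_ac_a\Psi_a$ be the flag area measure with weight $M_0$.

\section{Local determination}\label{sec_local}

In this section we prove Theorems \ref{thm_local} and \ref{thm_rep}. In the three auxiliary results, $X$ is any compact metric space with a continuous map $\pi:X\to S$.

\subsection{Auxiliary results}

For $X=S$ and for convex functions, the following lemma is due to Knoerr \cite{knoerr_area,knoerr_local}.

\begin{lemma}\label{lem_valuation}
A continuous, locally determined map $\Phi:\K(V)\to\M(X)$ is a valuation.
\end{lemma}

\proof
Let $K\cup L$ be convex, so that $h_{K\cap L}=\min\{h_K,h_L\}$. For $\varepsilon>0$ put
\[
I_\varepsilon:=(K\cap L)+\varepsilon B,\quad K_\varepsilon:=\conv(K\cup I_\varepsilon),\quad L_\varepsilon:=\conv(L\cup I_\varepsilon),
\]
and $J_\varepsilon:=\conv(K\cup L\cup I_\varepsilon)$. On the open set $\{h_K<h_L+\varepsilon\}$ we have $h_K<h_{I_\varepsilon}$, hence $h_{K_\varepsilon}=h_{I_\varepsilon}$ and $h_{L_\varepsilon}=h_{J_\varepsilon}$. So $\Phi(K_\varepsilon)+\Phi(L_\varepsilon)-\Phi(I_\varepsilon)-\Phi(J_\varepsilon)$ vanishes over this set. By symmetry it also vanishes over $\{h_L<h_K+\varepsilon\}$. The two sets cover $S$, and we let $\varepsilon\to0$.
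\endproof

Next we need a variant of Peetre's theorem on local operators \cite{peetre}. We fix coordinates $v_1,\ldots,v_n$ on $V$ and regard $D^2\psi(v)$ as a symmetric $n\times n$ matrix annihilating $v$. For $A\in\Sym^2V$, let $Q_A(v):=\frac12\langle Av,v\rangle$. A direct computation shows that
\begin{equation}\label{eq_quadratic}
D^2Q_A(u)=A\quad\text{if }u\in S\text{ and }Au=0 .
\end{equation}

\begin{lemma}\label{lem_peetre}
Let $\mathcal R:C^\infty(S)\to\M(X)$ be linear with $\|\mathcal R\psi\|\leq C\|\psi\|_{C^2}$. Assume that $\mathcal R$ annihilates linear functions, and that $\mathcal R\psi$ vanishes over every open set on which $\psi=0$. Then
\[
\mathcal R\psi=\frac12\sum_{i,j=1}^n\big((D^2\psi)_{ij}\circ\pi\big)\,\mathcal R(v_iv_j).
\]
\end{lemma}

\proof
Fix $\psi$ and put $A(u):=D^2\psi(u)$. For $u\in S$, subtract from $\psi-Q_{A(u)}$ the linear function which has the same value and gradient at $u$, and call the result $\psi_u$. By \eqref{eq_quadratic}, the $2$-jet of $\psi_u$ at $u$ vanishes. Hence $|\nabla^j\psi_u|\leq C\delta^{3-j}$ for $j\leq2$ on the cap of radius $2\delta$ around $u$, with $C$ independent of $u$ and $\delta$.

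Let $\{u_l\}$ be a maximal $\delta$-separated subset of $S$. The open caps $U_l$ of radius $\delta$ around the $u_l$ cover $S$. The caps of radius $2\delta$ can be split into a bounded number of classes, each consisting of disjoint caps. Choose functions $\chi_l$, supported in the larger caps and equal to $1$ on $U_l$, with $|\nabla^j\chi_l|\leq C\delta^{-j}$.

For each class $\mathcal C$, the function $g:=\sum_{l\in\mathcal C}\chi_l\psi_{u_l}$ satisfies $\|g\|_{C^2}\leq C\delta$. Over $U_l$, $l\in\mathcal C$, the measure $\mathcal Rg$ coincides with $\mathcal R\psi_{u_l}=\mathcal R\psi-\mathcal RQ_{A(u_l)}$. Take a Borel partition of $S$ into sets $\beta_l\subset U_l$ and sum over the classes. This gives
\[
\Big\|\mathcal R\psi-\sum_l\mathbf 1_{\pi^{-1}(\beta_l)}\,\mathcal RQ_{A(u_l)}\Big\|\leq C\delta .
\]
As $\delta\to0$, the sum converges in norm to the asserted expression, since $A$ is uniformly continuous.
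\endproof

\begin{proposition}\label{prop_simplex}
Let $\Phi:\K(V)\to\M(X)$ be a continuous translation-invariant valuation which satisfies the condition on simplices in Theorem \ref{thm_local}(ii). Then $\Phi$ is locally determined.
\end{proposition}

\proof
Dilations do not change normal cones, so the condition passes to the homogeneous components. We may thus assume that $\Phi$ has degree $k\geq1$. Fix an open cap $U=\{v\in S:\langle u,v\rangle>c\}$ with $u\in S$ and $0<c<1$.

We first claim that $\Phi(K)$ vanishes over $U$ if $h_K=0$ on $U$. Such a body contains $0$, so it is a limit of polytopes $P$ with $0\in P\subset K$. Each such $P$ has $0$ as a vertex, and has a triangulation all of whose maximal simplices contain $0$. Every intersection $\Delta$ of maximal simplices is a simplex with vertex $0$ and $U\subset\n(\Delta,0)$. By the inclusion-exclusion principle \cite[Section 6.2]{schneider_book}, $\Phi(P)$ vanishes over $U$. The claim follows by continuity.

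Let $f\in C(X)$ have support in $\pi^{-1}(U)$, and put $\varphi:=\int f\,d\Phi$. The function $h_0(v):=\max\{0,c-\langle u,v\rangle\}$ is a support function. It vanishes on $U$, and $D^2h_0=c\,\Id$ outside $\overline U$. Let $\psi_1,\ldots,\psi_k$ be smooth and supported in $S\setminus\overline U$. For small $t_i$, the function $h_0+\sum_it_i\psi_i$ is again a support function vanishing on $U$, so $\varphi$ is zero on the corresponding body. The coefficient of $t_1\cdots t_k$ gives $\varphi(\psi_1,\ldots,\psi_k)=0$.

Suppose now that only $\psi_1$ is supported in $S\setminus\overline U$. Choose $\chi$ supported in $S\setminus\overline U$ and equal to $1$ near $\supp\psi_1$. By \eqref{eq_diagonal},
\[
\varphi(\psi_1,\psi_2,\ldots,\psi_k)=\varphi(\psi_1,\chi\psi_2,\ldots,\chi\psi_k)=0 .
\]
By multilinearity, $\varphi(K)=\varphi(L)$ for all regular $K,L$ with $h_K=h_L$ near $\overline U$.

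This extends to arbitrary $K,L$ with $h_K=h_L$ near $\overline U$. Indeed, we may average both support functions over rotations close to the identity, with the same smooth weight, and add a small ball. A partition of unity on $S$ finishes the proof.
\endproof

\subsection{Proof of Theorem \ref{thm_rep}}

By Lemma \ref{lem_valuation}, $\Phi$ is a valuation. Consider its component $\Phi_k$ with $1\leq k\leq n$; for $k=0$ we take $\mu_0:=\Phi(\{0\})$. By \eqref{eq_gw}, Lemma \ref{lem_peetre} applies to each argument of $\Phi_k$ in turn. Let $\nu$ be the sum of the total variation measures of the finitely many measures $\Phi_k(v_{i_1}v_{j_1},\ldots,v_{i_k}v_{j_k})$. We obtain a bounded measurable family of symmetric $k$-linear forms $b_x$ on $\Sym^2(v^\perp)$, where $v=\pi(x)$, such that for smooth $\psi_i$
\begin{equation}\label{eq_bx}
\Phi_k(\psi_1,\ldots,\psi_k)=b_x\big(D^2\psi_1(v),\ldots,D^2\psi_k(v)\big)\,d\nu(x).
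\end{equation}

Let $k\geq2$. For $\xi\in V$, denote by $\xi_v$ the projection of $\xi$ to $v^\perp$, and consider
\[
\alpha_t(v):=t^{-2}\cos(t\langle\xi,v\rangle),\qquad\gamma_t(v):=t^{-2}\sin(t\langle\xi,v\rangle).
\]
As $t\to\infty$, these functions are bounded in $C^2$ and tend to zero uniformly. So for a fixed large $c$, the functions $c+\alpha_t$ and $c+\gamma_t$ are support functions of bodies which converge to $cB$. By continuity and multilinearity,
\begin{equation}\label{eq_oscillation}
\Phi_k(\alpha_t,\alpha_t,\psi_3,\ldots,\psi_k)+\Phi_k(\gamma_t,\gamma_t,\psi_3,\ldots,\psi_k)
\end{equation}
converges weakly to zero. On the other hand,
\[
D^2\alpha_t=-\cos(t\langle\xi,v\rangle)\,\xi_v^2+O(t^{-1}),\qquad D^2\gamma_t=-\sin(t\langle\xi,v\rangle)\,\xi_v^2+O(t^{-1}).
\]
By \eqref{eq_bx} and $\cos^2+\sin^2=1$, the sum \eqref{eq_oscillation} converges in norm to the measure $b_x(\xi_v^2,\xi_v^2,D^2\psi_3,\ldots,D^2\psi_k)\,d\nu$. This measure is therefore zero.

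Let $\xi$ run through a countable dense set, and the $\psi_i$ through the $Q_A$ with $A$ in a countable dense set. By \eqref{eq_quadratic}, the form $b_x$ satisfies the hypothesis of Lemma \ref{lem_algebra} for $\nu$-almost every $x$. The lemma yields $M(x)\in C_k(v^\perp)$, depending linearly on $b_x$, and \eqref{eq_rep} holds with $\mu_k:=M\nu$. Since $C_n(v^\perp)=0$, we get $\Phi_n=0$.

For uniqueness, suppose that the right-hand side of \eqref{eq_rep} vanishes for all regular $K$. Then so does each summand, by homogeneity. The measure $\langle\mu_k,\wedge^kD^2(c+Q_A)\rangle$ is polynomial in $c$ and vanishes for large $c$, hence for $c=0$. Letting $A$ run through a countable dense set and using \eqref{eq_quadratic}, we find $\mu_k=0$.

Finally, let $X=G/H$ and let $\Phi$ be covariant. By uniqueness, $\mu_k$ is $G$-invariant. Its total variation measure is then a multiple of $dx$, so $\mu_k=M\,dx$. Averaging over $G$, we may assume that $M$ is an equivariant section. Such a section is smooth and is determined by its value at the base point, which lies in $C_k(e^\perp)^H$. Now $\Phi_k$ and $\Psi_M$ are continuous and agree on regular bodies, so they are equal. Conversely, every element of $C_k(e^\perp)^H$ extends to an equivariant section $M$, and $\Psi_M$ has all the required properties.
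\hfill$\square$

\subsection{Proof of Theorem \ref{thm_local}}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) were noted in Section \ref{sec_weights}. The implication (i)$\Rightarrow$(iv) and the dimension formula follow from Theorem \ref{thm_rep} and Lemma \ref{lem_dimension}. Since $h_\Delta=h_{\{z\}}$ on $\n(\Delta,z)$, Lemma \ref{lem_valuation} gives (i)$\Rightarrow$(ii). The converse is Proposition \ref{prop_simplex}. The statement on $F(n,p+1)$ follows from (iii) and \cite[Theorem 4]{abd}.
\hfill$\square$

\section{Flag area measures without locality}\label{sec_nonlocal}

To prove Theorem \ref{thm_general}, we view a flag area measure as an equivariant map from functions on $\Fl$ to scalar valuations. We show that the image of $\Psi_k$ is closed and contains the image of every other such map.

\subsection{Smooth valuations}

Let $\Val_k$ be the Banach space of real-valued continuous translation-invariant valuations of degree $k$, normed by $\sup_{K\subset B}|\varphi(K)|$. Let $\Val_k^\infty$ be the Fr\'echet space of its $\mathrm{GL}(V)$-smooth vectors. We use the following results, complexifying whenever highest weights appear.

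\begin{enumerate}
\item[(V1)] $\Val_k^\infty$ coincides, as a topological vector space, with the space of $\SO(n)$-smooth vectors of $\Val_k$ \cite[Proposition 3.2]{sw}.
\item[(V2)] For $k\leq d$, the elements of $\Val_k^\infty$ are the integrals over the normal cycle of smooth translation-invariant forms of bidegree $(k,d-k)$ \cite[Theorem 5.2.1]{alesker06}. Equivalently, they are the $\varphi_M$ with $M$ a smooth section of $C_k$.
\item[(V3)] The $\SO(n)$-module $\Val_k$ is multiplicity-free. The highest weights $\lambda$ which occur are those with $\lambda_j=0$ for $j>\min\{k,n-k\}$, $|\lambda_j|\neq1$ for all $j$, and $|\lambda_2|\leq2$ \cite{abs}.
\item[(V4)] Let $\Lambda\varphi(K):=\frac d{dt}\big|_{t=0}\varphi(K+tB)$. For $n/2<l\leq n$, the map $\Lambda^{2l-n}:\Val_l^\infty\to\Val_{n-l}^\infty$ is bijective \cite{bernig_broecker}.
\end{enumerate}
The operator $\Lambda$ is bounded and $\SO(n)$-equivariant, so by (V1) it is continuous on smooth valuations.

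For $\Phi\in\FlagArea_k^{\SO(n)}(\Fl)$, put $\mathcal A_\Phi f:=\int f\,d\Phi(\cdot)$. This defines a bounded equivariant map $C(\Fl)\to\Val_k$. By (V1), it restricts to a continuous map $\mathcal A_\Phi:C^\infty(\Fl)\to\Val_k^\infty$. We abbreviate $\mathcal A:=\mathcal A_{\Psi_k}$.

\begin{proposition}\label{prop_range}
The space $\mathcal A(C^\infty(\Fl))$ is closed in $\Val_k^\infty$, and it contains $\mathcal A_\Phi(C^\infty(\Fl))$ for every $\Phi\in\FlagArea_k^{\SO(n)}(\Fl)$.
\end{proposition}

\proof
Let $M$ be the equivariant section extending $M_0$ from Lemma \ref{lem_generator}. The spaces $Z_v:=\mathrm{span}\{M(x):\pi(x)=v\}$ form a subbundle of $C_k$, with fiber $Z$ at $e$. The operator $\Gamma_v:=\int_{\pi^{-1}(v)}M(x)\otimes M(x)\,d_vx$ is invertible on $Z_v$. Given a smooth section $M'$ of this subbundle, the function $f(x):=\langle M(x),\Gamma_v^{-1}M'(v)\rangle$ satisfies $M_f=M'$. By \eqref{eq_psi_M}, the image of $\mathcal A$ consists of all $\varphi_{M'}$ with $M'$ a smooth section of the subbundle.

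If $\max\{k,d-k\}\geq q$, then $\mathcal A$ is onto by Lemma \ref{lem_generator}(a) and (V2), and we are done. In the remaining case we have $n-q\leq k<q$. We put
\[
Y:=\Lambda^{q-k}(\Val_q^\infty)\subset\Val_k^\infty .
\]
By (V4) and the open mapping theorem, $\Lambda^{2q-n}=\Lambda^{k-(n-q)}\circ\Lambda^{q-k}$ is an isomorphism of Fr\'echet spaces on $\Val_q^\infty$. Thus $\Lambda^{q-k}$ has a continuous left inverse. In particular it is injective, and $Y$ is closed. By (V3), the weights occurring in $\Val_q$ are exactly those weights of $\Val_k$ with $\lambda_j=0$ for $j>n-q$. By multiplicity one, $Y$ contains the corresponding isotypic components of $\Val_k$.

Since $H\supset\SO(q)$, each irreducible module occurring in $C^\infty(\Fl)$ has a non-zero $\SO(q)$-fixed vector. By the interlacing branching rule, restriction from $\SO(l)$ to $\SO(l-1)$ lowers the number of non-zero entries of a highest weight by at most one. So the highest weight of such a module satisfies $\lambda_j=0$ for $j>n-q$. Hence $\mathcal A_\Phi$ maps the $\SO(n)$-finite functions into $Y$. They are dense, and therefore $\mathcal A_\Phi(C^\infty(\Fl))\subset Y$ for every $\Phi$, including $\Phi=\Psi_k$.

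It remains to show that $Y$ lies in the image of $\mathcal A$. By (V2), an element of $\Val_q^\infty$ is $\varphi_{M''}$ for a smooth section $M''$ of $C_q$. By \eqref{eq_regular}, $\Lambda^{q-k}\varphi_{M''}=\varphi_{M'}$, where the fiberwise linear map $M''\mapsto M'\in C_k$ is defined by
\[
\langle M',\wedge^kA\rangle=\frac{d^{q-k}}{dt^{q-k}}\Big|_{t=0}\langle M'',\wedge^q(A+t\,\Id)\rangle .
\]
Let $M''=\zeta_L\otimes\zeta_L$ with $\dim L=q$. Then
\[
\langle M'',\wedge^q(A+t\,\Id)\rangle=\det\big(\Pi_LA|_L+t\,\Id_L\big)=\sum_{j=0}^qt^{q-j}\langle\wedge^j\Pi_L,\wedge^jA\rangle ,
\]
so that $M'=(q-k)!\,\wedge^k\Pi_L$. This lies in $Z_v$ by Lemma \ref{lem_generator}(b). Since the $\zeta_L\otimes\zeta_L$ span $C_q$, we have $M'(v)\in Z_v$ for every $M''$, as required.
\endproof

\subsection{Proof of Theorem \ref{thm_general}}

Let $\mathcal N:=\ker\mathcal A\subset C^\infty(\Fl)$, and let $\mathcal P$ be the orthogonal projection of $L^2(\Fl)$ onto the closure of $\mathcal N$. It commutes with $\SO(n)$, and hence with the Casimir operator, which is elliptic on $\Fl$. So $\mathcal P$ acts continuously on $C^\infty(\Fl)$. The isotypic components of $L^2(\Fl)$ are finite-dimensional and the projections onto them preserve $\mathcal N$. Therefore $\mathcal P$ maps each of these components, and then all of $C^\infty(\Fl)$, into $\mathcal N$.

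It follows that $\mathcal N':=C^\infty(\Fl)\cap\ker\mathcal P$ is a closed invariant complement of $\mathcal N$. By Proposition \ref{prop_range} and the open mapping theorem, $\mathcal A|_{\mathcal N'}$ is an equivariant isomorphism of Fr\'echet spaces onto the image of $\mathcal A$. Given $\Phi\in\FlagArea_k^{\SO(n)}(\Fl)$, the same proposition allows us to define
\[
T^*:=(\mathcal A|_{\mathcal N'})^{-1}\circ\mathcal A_\Phi .
\]
This map is continuous and equivariant. It satisfies $\int f\,d\Phi(K)=\int T^*f\,d\Psi_k(K)$ for all $f$ and $K$, which means $\Phi=T\Psi_k$.

Conversely, let $T$ be a convolution operator such that $\Phi(K):=T\Psi_k(K)$ is a measure for every $K$. Then $\Phi$ is a translation-invariant covariant valuation of degree $k$, and $K\mapsto\int f\,d\Phi(K)$ is continuous for smooth $f$. Weak$^*$ continuity follows once we know that $\sup_{K\subset B}\|\Phi(K)\|<\infty$.

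The function $K\mapsto\|\Phi(K)\|$ is finite and lower semicontinuous on the complete metric space $\K(V)$. By Baire's theorem there are $K_0$, $\delta>0$ and $C$ such that $\|\Phi(K_0+tK)\|\leq C$ for all $K\subset B$ and $0\leq t\leq\delta$. The map $t\mapsto\Phi(K_0+tK)$ is a polynomial of degree at most $k$, in which $t^k$ has the coefficient $\Phi(K)$. Taking a $k$-th finite difference gives the required bound.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm_sharp}}

We identify a function $g$ on $S$ with the measure $(g\circ\pi)\,dx$ on $\Fl$. Let $\mathsf P_l$ be the projection onto the spherical harmonics of degree $l$, and $\Box:=\tr D^2=\Delta_S+d$. For smooth $h$, let $B_t$ be the body with support function $1+th$, where $t$ is small. Since $S_k(K)=\binom dk^{-1}\tr(\wedge^kD^2h_K)\,dv$ for regular $K$, we have
\begin{equation}\label{eq_linearization}
\frac d{dt}\Big|_{t=0}S_k(B_t)=\frac kd\,\Box h .
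\end{equation}
The kernel of $\Box$ consists of the linear functions. So for $k\geq1$ the flag area measures $\mathsf P_lS_k$, $l\geq2$, are non-zero and hence linearly independent. This proves the first assertion.

If $k=0$, then $\Phi$ is a multiple of $dx$, and $T$ can be taken to be a scalar. Let $k=d$. By McMullen's theorem \cite{mcmullen80}, the map $g\mapsto\int g\,dS_d(\cdot)$ is a bijection from the continuous functions on $S$ orthogonal to the linear ones onto $\Val_d$. It is thus an isomorphism of Banach spaces. Hence $\mathcal A_\Phi f=\int g_f\,dS_d(\cdot)$ for a bounded equivariant map $C(\Fl)\to C(S)$, $f\mapsto g_f$. As $\pi_*\Psi_d$ is a positive multiple of $S_d$, we can take for $T^*f$ a constant multiple of $g_f\circ\pi$. Then $T^*$ is bounded on $C(\Fl)$, so $T\delta_{x_0}$ is a measure.

From now on let $1\leq k\leq d-1$. We choose $s$ and $\rho>1$ with
\begin{equation}\label{eq_parameters}
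\frac k2<s<\frac d2,\qquad d\Big(1-\frac1\rho\Big)<\frac d2-s .
\end{equation}
For a bounded real sequence $\varepsilon=(\varepsilon_l)$, put $\mathsf M_\varepsilon:=\sum_{l\geq2}\varepsilon_l\,l^{-s}\,\mathsf P_l$.

\emph{Step 1: $\Phi_\varepsilon:=\mathsf M_\varepsilon S_k$ belongs to $\FlagArea_k^{\SO(n)}(\Fl)$.} By Firey's estimate \cite{firey}, for $K\subset B$ the $S_k(K)$-measure of a cap of radius $\alpha$ is at most $C\alpha^{d-k}$. The heat kernel of $S$ satisfies $H_t(u,v)\leq Ct^{-d/2}\exp(-|u-v|^2/(Ct))$ for $t\leq1$. Hence, for $R\geq1$,
\[
\sum_{l\leq R}\|\mathsf P_lS_k(K)\|_{L^2}^2\leq C\iint H_{R^{-2}}(u,v)\,dS_k(K,u)\,dS_k(K,v)\leq CR^k .
\]
Since $2s>k$, summation over dyadic blocks shows that $\Phi_\varepsilon(K)$ is bounded in $L^2(S)$, uniformly for $K\subset B$. It depends continuously on $K$ as a distribution, and therefore as a measure. The other properties are inherited from $S_k$.

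\emph{Step 2: If $\Phi_\varepsilon=\sum_iT_i\Phi_i$ as in the theorem, then $\mathsf M_\varepsilon$ is bounded on $L^\rho(S)$.} Passing to homogeneous components, we may assume that the $\Phi_i$ have degree $k$. By Theorem \ref{thm_rep}, $\Phi_i(B_t)=\langle M_i,\wedge^k(\Id+tD^2h)\rangle\,dx$ with $M_i$ bounded. The derivative at $t=0$ thus has a density bounded pointwise by $C|D^2h|\circ\pi$. Convolution with a measure is bounded on $L^\rho(\Fl)$. For smooth $h$ orthogonal to the linear functions, \eqref{eq_linearization} and the elliptic $L^\rho$-estimate now give
\[
\|\mathsf M_\varepsilon\Box h\|_{L^\rho}\leq C_\varepsilon\|D^2h\|_{L^\rho}\leq C'_\varepsilon\|\Box h\|_{L^\rho}.
\]
Every smooth $g$ can be written as $\Box h+\mathsf P_1g$ with such an $h$, and $\mathsf M_\varepsilon\mathsf P_1=0$. The claim follows.

\emph{Step 3: Some $\mathsf M_\varepsilon$ is unbounded on $L^\rho(S)$.} Suppose not. By the closed graph theorem, applied to $\varepsilon\mapsto\mathsf M_\varepsilon$ on $\ell^\infty$, the operator norms are then uniformly bounded for $\|\varepsilon\|_\infty\leq1$. Let $Y_l:=\mathsf P_l\delta_e$ be the zonal harmonic, and put
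\[
g_R:=H_{R^{-2}}(e,\cdot)=\sum_l\exp\big(-l(l+d-1)/R^2\big)\,Y_l .
\]
From $\|g_R\|_{L^1}=1$ and $\|g_R\|_{L^\infty}\leq CR^d$ we get $\|g_R\|_{L^\rho}\leq CR^{d(1-1/\rho)}$.

The function $Y_l$ is a constant times $(2l+d-1)\,C_l^{(d-1)/2}(\langle e,\cdot\rangle)$, with $C_l^{(d-1)/2}$ the Gegenbauer polynomial. Darboux's formula \cite[Theorem 8.21.8]{szego}, applied on a fixed belt around the equator, gives $\|Y_l\|_{L^1}\geq c\,l^{(d-1)/2}$. Take independent random signs $\varepsilon_l$. For $R\geq2$, the inequalities of Khintchine and Minkowski yield
\[
\mathbb E\,\|\mathsf M_\varepsilon g_R\|_{L^1}\geq c\,\Big\|\Big(\sum_{2\leq l\leq R}l^{-2s}Y_l^2\Big)^{1/2}\Big\|_{L^1}\geq c\,\Big(\sum_{2\leq l\leq R}l^{-2s}\|Y_l\|_{L^1}^2\Big)^{1/2}\geq c'R^{d/2-s}.
\]
Hence $R^{d/2-s}\leq CR^{d(1-1/\rho)}$ for all large $R$, which contradicts \eqref{eq_parameters}.

For a sequence $\varepsilon$ as in Step 3, Steps 1 and 2 show that $\Phi_\varepsilon$ is the required example.
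\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ab}
Judit Abardia-Ev\'equoz and Andreas Bernig.
\newblock Additive kinematic formulas for flag area measures.
\newblock {\em Math. Ann.}, 381:1615--1652, 2021.

\bibitem{abd}
Judit Abardia-Ev\'equoz, Andreas Bernig, and Susanna Dann.
\newblock Flag area measures.
\newblock {\em Mathematika}, 65:958--989, 2019. arXiv:1807.02266.

\bibitem{alesker00}
Semyon Alesker.
\newblock On P. McMullen's conjecture on translation invariant valuations.
\newblock {\em Adv. Math.}, 155:239--263, 2000.

\bibitem{alesker06}
Semyon Alesker.
\newblock Theory of valuations on manifolds, I. Linear spaces.
\newblock {\em Israel J. Math.}, 156:311--339, 2006.

\bibitem{abs}
Semyon Alesker, Andreas Bernig, and Franz E. Schuster.
\newblock Harmonic analysis of translation invariant valuations.
\newblock {\em Geom. Funct. Anal.}, 21:751--773, 2011.

\bibitem{bco}
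John M. Ball, J. C. Currie, and Peter J. Olver.
\newblock Null Lagrangians, weak continuity, and variational problems of arbitrary order.
\newblock {\em J. Funct. Anal.}, 41:135--174, 1981.

\bibitem{bernig_broecker}
Andreas Bernig and Ludwig Br\"ocker.
\newblock Valuations on manifolds and Rumin cohomology.
\newblock {\em J. Differ. Geom.}, 75:433--457, 2007.

\bibitem{firey}
William J. Firey.
\newblock Local behaviour of area functions of convex bodies.
\newblock {\em Pacific J. Math.}, 35:345--357, 1970.

\bibitem{fulton}
William Fulton.
\newblock {\em Young tableaux}.
\newblock Cambridge University Press, Cambridge, 1997.

\bibitem{goodey_weil}
Paul Goodey and Wolfgang Weil.
\newblock Distributions and valuations.
\newblock {\em Proc. London Math. Soc. (3)}, 49:504--516, 1984.

\bibitem{gottlieb}
Daniel H. Gottlieb.
\newblock A certain class of incidence matrices.
\newblock {\em Proc. Amer. Math. Soc.}, 17:1233--1237, 1966.

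\bibitem{hhw}
Wolfram Hinderer, Daniel Hug, and Wolfgang Weil.
\newblock Extensions of translation invariant valuations on polytopes.
\newblock {\em Mathematika}, 61:236--258, 2015.

\bibitem{knoerr_local}
Jonas Knoerr.
\newblock Polynomial local functionals on convex functions.
\newblock Preprint, arXiv:2512.15402, 2025.

\bibitem{knoerr_integral}
Jonas Knoerr.
\newblock Integral representation of polynomial local functionals on convex functions.
\newblock Preprint, arXiv:2604.24485, 2026.

\bibitem{knoerr_area}
Jonas Knoerr.
\newblock Translation invariant area measures on convex bodies.
\newblock Preprint, arXiv:2605.30927, 2026.

\bibitem{mcmullen77}
Peter McMullen.
\newblock Valuations and Euler-type relations on certain classes of convex polytopes.
\newblock {\em Proc. London Math. Soc. (3)}, 35:113--135, 1977.

\bibitem{mcmullen80}
Peter McMullen.
\newblock Continuous translation-invariant valuations on the space of compact convex sets.
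\newblock {\em Arch. Math. (Basel)}, 34:377--384, 1980.

\bibitem{peetre}
Jaak Peetre.
\newblock Rectification \`a l'article ``Une caract\'erisation abstraite des op\'erateurs diff\'erentiels''.
\newblock {\em Math. Scand.}, 8:116--120, 1960.

\bibitem{poornima}
S. Poornima.
\newblock Multipliers of Sobolev spaces.
\newblock {\em J. Funct. Anal.}, 45:1--28, 1982.

\bibitem{schneider75}
Rolf Schneider.
\newblock Kinematische Ber\"uhrma\ss e f\"ur konvexe K\"orper.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 44:12--23, 1975.

\bibitem{schneider_book}
Rolf Schneider.
\newblock {\em Convex bodies: the Brunn-Minkowski theory}.
\newblock Cambridge University Press, Cambridge, second expanded edition, 2014.

\bibitem{sw}
Franz E. Schuster and Thomas Wannerer.
\newblock Minkowski valuations and generalized valuations.
\newblock {\em J. Eur. Math. Soc.}, 20:1851--1884, 2018. arXiv:1507.05412.

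\bibitem{szego}
G\'abor Szeg\H{o}.
\newblock {\em Orthogonal polynomials}.
\newblock American Mathematical Society, Providence, fourth edition, 1975.

\bibitem{zaehle}
Martina Z\"ahle.
\newblock Integral and current representation of Federer's curvature measures.
\newblock {\em Arch. Math. (Basel)}, 46:557--567, 1986.

\end{thebibliography}

\end{document}
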